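\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\newcommand{\hq}{\hat q}
\newcommand{\hp}{\hat\phi}

\title{The basin of attraction of partially congested travelling waves for the extended Aw-Rascle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which perturbations of a partially congested travelling wave of the extended Aw-Rascle system relax to a translate of the wave. The perturbations may be arbitrarily large and are only required to vanish at infinity, and the singular offset function may have any exponent $\gamma>0$. The solution is always global. It converges if and only if the initial velocity does not oscillate, in a precise sense, at scale $\sqrt x$ as $x\to+\infty$. This holds in particular for every integrable perturbation. We also prove a Lipschitz stability estimate, uniform in time and in the congestion parameter, and find the sharp H\"older exponent of the desired velocity which prevents vacuum. Convergence was previously known for $\gamma\ge1$ and for small zero-mass perturbations leaving the desired velocity unchanged.
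\end{abstract}

\section{Introduction}

\subsection{Presentation of the model}

The extended, or dissipative, Aw-Rascle system describes agents on a line with density $\rho$, velocity $u$ and desired velocity $w$:
\begin{equation}\label{AR}
\left\{\begin{aligned}
&\partial_t\rho+\partial_y(\rho u)=0,\\
&\partial_t(\rho w)+\partial_y(\rho uw)=0,
\end{aligned}\right.
\qquad w=u+\partial_y\Big(\epsilon\Big(\frac{\rho}{1-\rho}\Big)^{\gamma}\Big).
\end{equation}
It is a variant of the traffic model of \cite{AR} in which the singularity enforces the packing constraint $\rho<1$. It is related to the lubrication model of \cite{LM}, and the limit $\epsilon\to0$ leads to the hard-congestion model \cite{CNPZ}; see \cite{Z} for a survey. In the Lagrangian mass coordinate $x$, with $v=1/\rho$, it becomes a pressureless Navier-Stokes system,
\begin{equation}\label{lag}
\left\{\begin{aligned}
&\partial_tv-\partial_xu=0,\\
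&\partial_tu-\partial_x(\phi_\epsilon(v)\partial_xu)=0,
\end{aligned}\right.
\qquad \phi_\epsilon(v)=\frac{\epsilon\gamma}{v(v-1)^{\gamma+1}} .
\end{equation}
The second equation says that $w=u-\phi_\epsilon(v)\partial_xv$ keeps its initial value $w_0$.

Given $1=v_-<v_+$ and $u_->u_+$, the system has a travelling wave $(u_\epsilon,v_\epsilon)(x-st)$ joining the congested state $(u_-,1)$ to the free state $(u_+,v_+)$. It is determined by
\begin{equation}\label{wave}
s=\frac{u_--u_+}{v_+-1},\qquad \phi_\epsilon(v_\epsilon)v_\epsilon'=s(v_+-v_\epsilon)=u_\epsilon-u_+,\qquad v_\epsilon(0)=\frac{1+v_+}2,
\end{equation}
and its desired velocity is the constant $u_+$.

The stability of this wave was studied by Del\'eage and Mehmood \cite{DM} for $\gamma\geq 1$. They consider zero-mass perturbations and work with the primitives $V_0$, $W_0$ of $v_0-v_\epsilon$ and $w_0-u_+$. Their Theorems 1.3 and 1.7 give existence and stability on $[0,T]$, provided that a weighted Sobolev energy is at most $\delta_0\epsilon^3$. This energy contains the term $(T/\epsilon)^{1/\gamma}\epsilon^2\|\partial_xW_0\|_{L^2}^2$. Global existence and convergence therefore follow only when $w_0\equiv u_+$ \cite[Corollary 1.8]{DM}.

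For related systems with a pressure, the stability of viscous shocks under small zero-mass perturbations is known for density-dependent viscosities \cite{VY}, for a singular pressure \cite{DP} and, recently, for viscosities which are singular at an end state \cite{ZLLLM,ZL}. Large perturbations are well understood for scalar conservation laws: see \cite{IO,FS} for integrable perturbations and \cite{GS,scalar} for non-integrable ones, which require a time-dependent shift. We know of no earlier convergence result for \eqref{wave} which allows large data or a non-constant $w_0$.

Here we characterise the basin of attraction of the wave among all perturbations vanishing at infinity. The proof combines three facts. First, the wave is stable in a uniform norm which imposes no localisation. Second, the solution eventually forgets any compactly supported modification of the data which preserves the mass of $v$. Third, such a modification brings arbitrarily large data close, in that norm, to a wave placed far to the right.

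We take from \cite{DM}, which follows \cite{DP,VY}, the use of $w$ and of integrated variables, and the weight $\sqrt x$ in the basic energy estimate. Measuring the distance to a shock by the defect in its profile equation is an idea used for scalar laws in \cite[Section 4]{GS}. The description of vacuum by a singular part of $v$ goes back to \cite{W}.

The results are stated in the next subsection. Section \ref{sec:prelim} collects properties of the wave and reformulates the equations. Section \ref{sec:wp} deals with well-posedness and vacuum, Section \ref{sec:stab} with uniform stability, and Section \ref{sec:asym} with the long-time behaviour of large solutions. Technical proofs are deferred to two appendices.

\subsection{Main results}

Throughout, $\gamma>0$ and $\epsilon>0$ are arbitrary, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\R)$. We call $(u_0,v_0)$ \emph{admissible} if $u_0\in C(\R)$, $v_0\in C^1(\R)$, $v_0>1$ and, with $w_0:=u_0-\phi_\epsilon(v_0)v_0'$,
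\[
(u_0,v_0,w_0)(x)\to(u_\pm,v_\pm,u_+)\qquad\text{as }x\to\pm\infty .
\]
That is, the data have the same limits as the wave. We write $W_0$ for a primitive of $w_0-u_+$.

Large rough data may create vacuum, so our notion of solution allows it. Let $\pi_\epsilon(v):=\int_v^\infty\phi_\epsilon$. This is a decreasing bijection from $(1,\infty]$ to $[0,\infty)$, whose inverse we denote by $\nu_\epsilon$.

\begin{definition}\label{def}
A \emph{solution} is a pair $(u,v)$ with the following properties.
\begin{itemize}
\item On bounded time intervals, $u$ is bounded and tends uniformly to $u_\pm$ as $x\to\pm\infty$.
\item For all $t\ge0$, $v(t)=v_0+\partial_x\int_0^tu\,d\tau$ in the sense of distributions.
\item There is a continuous function $q\geq0$ on $[0,\infty)\times\R$ such that $u+\partial_xq=w_0$ and $v(t)=\nu_\epsilon(q(t))\,dx+\mu(t)$ for all $t$. Here $\nu_\epsilon(q(t))\in L^1_{loc}$, and $\mu(t)$ is a nonnegative Radon measure carried by $\{q(t)=0\}$.
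\end{itemize}
The solution is \emph{vacuum-free} at time $t$ if $q(t,\cdot)>0$.
\end{definition}

Away from vacuum, $q=\pi_\epsilon(v)$ and the definition reduces to \eqref{lag}. The solutions of \cite{DM} are of this type on their interval of existence. The condition on $u$ at $-\infty$ plays the role of the flux conditions at infinity for very fast diffusion \cite{RV}.

\begin{theorem}[Global well-posedness]\label{thm:wp}
Every admissible datum has a unique global solution. It is vacuum-free for all times in each of the following cases:
\begin{enumerate}
\item[(a)] $w_0$ is locally H\"older continuous with exponent $\gamma/(\gamma+2)$;
\item[(b)] $\sup W_0-\inf W_0<\inf\pi_\epsilon(v_0)$.
\end{enumerate}
The exponent in (a) is optimal. For each $0<\beta<\gamma/(\gamma+2)$, vacuum appears for some datum with $v_0=v_\epsilon$ and $W_0\in C_c^{1,\beta}(\R)$. If $\beta>1/2$, this $W_0$ belongs to $H^2(\R)$.
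\end{theorem}

The long-time behaviour is governed by the following modulus of oscillation:
\[
\omega_\epsilon[f](x):=\frac1\epsilon\sup_{0<h\le\sqrt{\epsilon x}}\Big|\int_x^{x+h}f-\int_{x-h}^xf\Big|\quad(x>0),\qquad \omega:=\omega_1 .
\]

\begin{theorem}[Nonlinear stability, uniformly in $t$ and $\epsilon$]\label{thm:stab}
There are $\delta_*,C>0$, depending only on $\gamma,s,v_+$, with the following property. Assume that $(u_0,v_0)$ is admissible and
\begin{equation}\label{delta}
\delta:=\|u_0-u_\epsilon\|_\infty+\|v_0-v_\epsilon\|_\infty+\|w_0-u_+\|_\infty+\sup_{x>0}\omega_\epsilon[w_0](x)\le\delta_* .
\end{equation}
Then the solution is always vacuum-free, and there is $X\in C^1([0,\infty))$ with $|X(0)|\le C\epsilon\delta$ such that, for all $t\ge0$,
\[
\|u(t)-u_\epsilon(\cdot-X(t))\|_\infty+\Big\|\frac{v(t)-v_\epsilon(\cdot-X(t))}{v_\epsilon(\cdot-X(t))-1}\Big\|_\infty+|X'(t)-s|\le C\delta .
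\]
\end{theorem}

\begin{remark}
This neighbourhood does not shrink as $\epsilon\to0$. For every $\epsilon\le1$ it contains $(u_\epsilon+f,v_\epsilon)$, where $f\in C^1$ is any function vanishing at infinity such that $\|f\|_\infty+\|(1+|x|)f'\|_\infty$ is below a threshold independent of $\epsilon$.
\end{remark}

Our main result involves no smallness assumption.

\begin{theorem}[Basin of attraction]\label{thm:main}
For an admissible datum, the following are equivalent.
\begin{enumerate}
\item[(i)] $\omega[u_0](x)\to0$ as $x\to+\infty$.
\item[(ii)] The solution is vacuum-free for large times and, for some function $X(t)$,
\begin{equation}\label{conv}
\sup_{x\in\R}\Big(|u(t,x)-u_\epsilon(x-X(t))|+|v(t,x)-v_\epsilon(x-X(t))|\Big)\to0\qquad\text{as }t\to\infty.
\end{equation}
\end{enumerate}
In that case $X$ can be chosen $C^1$ with $X'(t)\to s$, and
\begin{equation}\label{rel}
\sup_{x\in\R}\Big|\frac{v(t,x)-1}{v_\epsilon(x-X(t))-1}-1\Big|\to0 .
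\end{equation}
\end{theorem}

\begin{remark}
Condition (i) does not involve $v_0$, $\gamma$ or $\epsilon$. It holds if $u_0-u_+$ is integrable at $+\infty$, if $u_0-u_+=o(x^{-1/2})$, or if $u_0'=o(1/x)$. The wave reaches the point $x$ at time $x/s$, when viscosity has acted on lengths of order $\sqrt x$. Condition (i) says that the free flow has not deformed at that scale by then. It can fail for perturbations which are small in every $H^k$, and the wave is in fact unstable in these spaces (Remark \ref{rem:unstable}).
\end{remark}

For localised perturbations the shift converges and is explicit. No zero-mass condition is needed, on either $v_0$ or $w_0$.

\begin{corollary}\label{cor:shift}
Let $(u_0,v_0)$ be admissible. Assume that the improper integral $M_0=\int_\R(v_0-v_\epsilon)$ converges, and that $W_0$ can be chosen bounded with $\sqrt x\,W_0\in L^2(\R_+)$. Then (ii) and \eqref{rel} hold with
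\[
X(t)=st-\frac{M_0}{v_+-1}.
\]
\end{corollary}

Finally, we return to the setting of \cite{DM}, without its smallness assumption. In the next statement the wave is evaluated at $x-st$, and
\[
V:=V_0+\int_0^t(u-u_\epsilon)\,d\tau,\qquad \eta:=\frac{\partial_xV}{v_\epsilon-1}=\frac{v-v_\epsilon}{v_\epsilon-1}.
\]

\begin{corollary}\label{cor:DM}
Assume that $v_0>1$, that $u_0-u_\epsilon\in H^1(\R)$, and that $v_0-v_\epsilon$ and $w_0-u_+$ have primitives $V_0,W_0\in H^2(\R)$ with $\sqrt x\,W_0\in L^2(\R_+)$. Then (ii) and \eqref{rel} hold with $X(t)=st$. If the solution is always vacuum-free, which is automatic for $\gamma\le2$, then
\begin{equation}\label{energy}
\sup_{t\ge0}\int_\R V^2\,dx+\int_0^\infty\!\!\int_\R\phi_\epsilon(v_\epsilon)|\partial_xV|^2\,dxdt<\infty ,
\end{equation}
whereas, unless $W_0\equiv0$,
\begin{equation}\label{growth}
\liminf_{T\to\infty}\;T^{-1/\gamma}\int_0^T\!\!\int_\R\phi_\epsilon(v_\epsilon)|\partial_x\eta|^2\,dxdt>0 .
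\end{equation}
\end{corollary}

\begin{remark}
The integral in \eqref{growth} is part of the norm controlled in \cite[Theorem 1.3]{DM}. The factor $T^{1/\gamma}$ there is thus sharp, and a global result needs a different norm. For any $\gamma$, condition (b) holds when $\epsilon^{-1}\|W_0\|_\infty+\|\eta(0)\|_\infty$ is small. In particular it holds under the assumption of \cite{DM} for a single $T\ge\epsilon$, with $\delta_0$ small enough.
\end{remark}

\section{Properties of the travelling wave solutions}\label{sec:prelim}

\subsection{Normalisation and asymptotic behaviour of the profile}

Subtracting a constant from $u$ and using the variables $(t/\epsilon,x/\epsilon)$, we assume from now on that
\[
u_+=0,\qquad\epsilon=1,\qquad J:=u_-=s(v_+-1).
\]
This rescaling turns $\omega_\epsilon$ into $\omega$. It also preserves condition (i). Indeed, the second difference $\Delta_hF(x):=F(x+h)-2F(x)+F(x-h)$ satisfies $\Delta_{2h}F(x)=\Delta_hF(x+h)+2\Delta_hF(x)+\Delta_hF(x-h)$, so the range $h\le\sqrt x$ in (i) may be multiplied by any constant.

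We drop the index $\epsilon$, write $w,W$ for $w_0,W_0$, and denote the profile by $(\hu,\hv)$. We set $\hq=\pi(\hv)$, $\hp=\phi(\hv)$ and $r^\pm=\max(\pm r,0)$. The notation $f\asymp g$ means $cg\le f\le Cg$. We fix two smooth even functions: $\chi\ge0$ has integral one and support in $[-1,1]$, while $0\le\zeta\le1$ equals one on $[-1,1]$ and has support in $[-2,2]$.

The function $a:=\phi\circ\nu$ is increasing, $\nu'=-1/a$, and $m:=a'/a=(1/\phi)'\circ\nu$. The formula for $\phi$ gives, for every $q_*>0$,
\begin{align}
&\nu(q)-1\asymp q^{-1/\gamma},\quad a(q)\asymp q^{1+1/\gamma},\quad |m(q)|\le\frac Cq,\quad|m'(q)|\le\frac C{q^2}&&(q\ge q_*),\label{alarge}\\
&a(q)\asymp q^{(\gamma+2)/(\gamma+1)}&&(q\le q_*).\label{asmall}
\end{align}
For every $\gamma>0$, the ODE \eqref{wave} defines an increasing function $\hv$ from $1$ to $v_+$, and
\begin{equation}\label{profile}
\hq'=-\hu,\qquad\hp\,\hu'=-s\hu,\qquad J-\hu=s(\hv-1).
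\end{equation}
Together with \eqref{alarge}, this yields
\begin{equation}\label{profile2}
\hq(\xi)\asymp1+\xi^-,\qquad\hp\asymp\hq^{1+1/\gamma},\qquad(J-\hu)\hp\asymp\hq,\qquad\hu(\xi)\le Ce^{-c\xi^+}.
\end{equation}

\subsection{Reformulation of the equations}

Set $P:=q-W$ and $\cL:=\partial_t-\partial_x(\phi\,\partial_x\,\cdot)$, where $\phi$ stands for $\phi(v)=a(q)$. On the set $\{q>0\}$ we have $\partial_tq=-\phi\,\partial_xu$, hence
\begin{equation}\label{eqs}
\partial_xP=-u,\qquad\partial_tP=\phi\,\partial_x^2P,\qquad\cL u=0 .
\end{equation}
By Proposition \ref{prop:exist} below, the first two identities hold classically there for $t>0$. The third holds weakly, with $\partial_xu$ continuous.

We shall often use the comparison principle for $\cL$, on $\R$ or on an interval with moving ends. If $\cL g\le0$, if $g\le0$ on the parabolic boundary, and if $\limsup g\le0$ at spatial infinity locally uniformly in time, then $g\le0$. To see this, test with $(g-\kappa)^+$ for $\kappa>0$. This function has compact support, so the growth of $\phi$ is irrelevant.

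\subsection{Preliminary estimates}

At vacuum-free times, the distance to the family of waves is
\[
d(t):=\inf_{Y\in\R}d(t,Y),\qquad d(t,Y):=\|u(t)-\hu(\cdot-Y)\|_\infty+\|v(t)-\hv(\cdot-Y)\|_\infty .
\]
The next two lemmas are proved in Appendix \ref{app:lemmas}.

\begin{lemma}[Position of the front]\label{lem:mod}
There are $d_0,C>0$, depending only on $\gamma,s,v_+$, with the following property. On any vacuum-free time interval where $d(t)\le d_0$, there is a $C^1$ function $X$ such that
\[
d(t,X(t))+|X'(t)-s|\le Cd(t),\qquad s/2\le X'(t)\le 3s/2,
\]
and $v(t)-\hv(\cdot-X(t))$ vanishes somewhere in $[X(t)-1,X(t)+1]$. Moreover $|X(t)-Y|\le Cd(t,Y)$ whenever $d(t,Y)\le2d_0$.
\end{lemma}

\begin{lemma}[Regularisation of $W$]\label{lem:reg}
If $\omega[w]\le\delta$ on $(0,\infty)$, there is a smooth function $W^\flat$ on $[1,\infty)$ with $|W-W^\flat|\le\delta$ and $|\partial_x^2W^\flat|\le C\delta/x$.
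\end{lemma}

\section{Global well-posedness}\label{sec:wp}

This section proves Theorem \ref{thm:wp}.

\subsection{Basic energy estimate}

Let $(u,v)$ and $(\bar u,\bar v)$ be two solutions whose data satisfy
\begin{equation}\label{twodata}
v_0-\bar v_0=V_0',\quad V_0(\pm\infty)=0,\qquad w-\bar w=\Omega' .
\end{equation}
The integrated variable $V:=V_0+\int_0^t(u-\bar u)\,d\tau$ tends to zero at $\pm\infty$, locally uniformly in time. It satisfies
\[
\partial_xV=v-\bar v,\qquad\partial_tV=\partial_x(\Omega+\bar q-q).
\]

\begin{lemma}\label{lem:energy}
Let $j\in C^2(\R)$ be convex and vanish near $0$. Then $E(t):=\int j(V)\,dx$ is locally Lipschitz. For almost every $t$ such that $(\Omega+\bar q)\mu\ge0$ and $(q-\Omega)\bar\mu\ge0$,
\begin{equation}\label{Eprime}
E'(t)\le-\int_\R j''(V)\,\big(\nu(q)-\nu(\bar q)\big)(\Omega+\bar q-q)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
On bounded time intervals, $\partial_tV$ is bounded and $j(V)$ has compact support. The function $\Omega+\bar q-q$ is Lipschitz in $x$, and $j'(V(t))$ has bounded variation. Thus $E'$ is minus the integral of $\Omega+\bar q-q$ against the measure $\partial_x[j'(V)]$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, this measure equals $j''(V)(\nu(q)-\nu(\bar q))\,dx+k(\mu-\bar\mu)$, where $k\ge0$ is the mean of $j''$ between the one-sided limits of $V$. Since $q\mu=\bar q\bar\mu=0$,
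\[
(\Omega+\bar q-q)(\mu-\bar\mu)=(\Omega+\bar q)\mu+(q-\Omega)\bar\mu\ge0 .\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}

For two solutions with the same data, take $V_0=\Omega=0$. As $\nu$ is decreasing, \eqref{Eprime} gives $E\equiv0$ for every $j$. Hence $V\equiv0$, which proves uniqueness on any time interval. Existence is the content of the next statement, proved in Appendix \ref{app:exist}.

\begin{proposition}\label{prop:exist}
Every admissible datum has a global solution with the following properties.
\begin{enumerate}
\item $|u|\le M:=\|u_0\|_\infty$. In particular $q$ is Lipschitz in $x$, uniformly in $t\ge0$.
\item Uniformly on bounded time intervals, $q\to\pi(v_+)$ as $x\to+\infty$ and $q/|x|\to J$ as $x\to-\infty$.
\item On $\{q>0\}$, $u$ is continuous, $u(0)=u_0$, and $\partial_tP$, $\partial_x^2P$ are continuous for $t>0$. If $t\ge1$ and $\Lambda^{-1}\le q\le\Lambda$ on $[t-1,t]\times[x-1,x+1]$, then $|\partial_xu(t,x)|\le C(\Lambda,\gamma,M,\|w\|_\infty)$.
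\end{enumerate}
\end{proposition}

It follows that the first time $T^*\in(0,\infty]$ at which $q$ vanishes is well defined. Moreover, $(u,v)$ is continuous on $[0,T^*)$ with values in $L^\infty(\R)$.

\subsection{Absence and formation of vacuum}

\emph{Case (a).} Let $\beta=\gamma/(\gamma+2)$ and suppose that $T^*<\infty$. There are $R>0$ and $c_1\in(0,1)$ such that $q\ge c_1$ for $|x|\ge R$, $t\le T^*$. Assume that $q(t_0,\cdot)\ge\lambda$ for some $t_0<T^*$ and $0<\lambda\le c_1$. Let $W_r$ be the convolution of $W$ with $r^{-1}\chi(\cdot/r)$, where $r=c\lambda^{1/(1+\beta)}$ and $c$ is small. Since $\chi$ is even, we have on $[-R,R]$
\[
|W-W_r|\le Cr^{1+\beta}\le\lambda/8,\qquad|W_r''|\le Cr^{\beta-1}\le C\lambda^{-1/(\gamma+1)} .
\]
The function $p=P+W_r$ satisfies $|p-q|\le\lambda/8$ and $\partial_tp=a(q)(\partial_x^2p-W_r'')$. At an interior spatial minimum with $p\le\lambda$, \eqref{asmall} gives
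\[
\partial_tp\ge-Ca(2\lambda)\lambda^{-1/(\gamma+1)}\ge-C\lambda .
\]
Hence $p\ge7\lambda/8-C\lambda(t-t_0)$, and $q\ge\lambda/2$ for $t-t_0\le1/(8C)$. This time step is independent of $\lambda$ and $t_0$. After finitely many steps we obtain a positive lower bound for $q$ on $[0,T^*)$, a contradiction.

\medskip
\emph{Case (b).} For $0<\kappa<J$, the function $P+\kappa x$ solves the same equation as $P$ and tends to $+\infty$ at both ends. Its infimum is therefore nondecreasing on $[0,T^*)$. Let $\kappa\to0$, using $P(0,x)\sim J|x|$ at $-\infty$. We get $P\ge\inf P(0)$, so that $q\ge\inf\pi(v_0)-\sup W+\inf W>0$. Thus $T^*=\infty$.

\medskip
\emph{Optimality.} Let $0<\beta<\gamma/(\gamma+2)$. Take $W=A\zeta(x)|x|^{1+\beta}$, $v_0=\hv$ and $u_0=\hu+W'$, with $A$ large. Define
\[
\Theta(t,x)=\tfrac{\beta A}2\,r^{1+\beta},\qquad r=(\lambda(t)+x^2)^{1/2},\qquad\lambda'=-a(\Theta(t,0)),\qquad\Theta(0,0)=\hq(-1)+1 .
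\]
Since $\frac{1+\beta}2\cdot\frac{\gamma+2}{\gamma+1}<1$, \eqref{asmall} shows that $\lambda$ reaches zero at a finite time $T_A$. By scaling, $T_A=CA^{-2/(1+\beta)}=o(1/A)$. Suppose that $T^*>T_A$.

We first check that $q<\Theta$ at $x=\pm1$ for $t\le T_A$. As $M\le CA$, the mean of $v$ over an interval of length $h$ changes by at most $CAT_A/h$. Take $h=C'AT_A=o(1)$ with $C'$ large. Then $[x,x+h]$ contains a point where $v\ge(1+\hv(-1))/2$. Since $|\partial_xq|\le CA$, it follows that $q(t,\pm1)\le C+CAh<\beta A/2\le\Theta(t,\pm1)$ for large $A$.

Initially $q<\Theta$ on $[-1,1]$. Consider a first contact point, with $t<T_A$ and $|x|<1$. It has $x\ne0$, because $q-\Theta$ is the sum of a $C^2$ function and $A|x|^{1+\beta}$, and so has no local maximum at $0$. With $K=\beta(1+\beta)Ar^{\beta-1}/2$ we have $\partial_x^2\Theta\le K$, $W''\ge2K$ and $\partial_t\Theta=K\lambda'/2$. At the contact point,
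\[
\partial_tq=a(\Theta)(\partial_x^2q-W'')\le-a(\Theta)K\le K\lambda'<\partial_t\Theta ,
\]
which is impossible. Hence $q(T_A,0)\le\Theta(T_A,0)=0$, contradicting $T^*>T_A$. Finally, $W\in H^2$ when $\beta>1/2$. Theorem \ref{thm:wp} is proved.

\section{Nonlinear stability of \texorpdfstring{$(u_\epsilon,v_\epsilon)$}{the wave}}\label{sec:stab}

In this section the constants depend only on $\gamma,s,v_+$, and also on $R$ when they carry that index. Theorem \ref{thm:stab} rests on the following a priori estimate, where $\delta$ is defined by \eqref{delta}.

\begin{proposition}\label{prop:apriori}
There are $D_0>0$ and $C_0\ge2$ such that, if $T<T^*$ and $D:=\delta+\sup_{[0,T]}d\le D_0$, then $D\le C_0\delta$.
\end{proposition}

The proof is organised around the defect
\[
z:=u+s(v-v_+),
\]
which vanishes on every translate of the wave. Barriers show that $z$ is much smaller than $D$ far from the front, up to $O(\delta)$. A comparison argument propagates this to the front, and the profile equation then controls $D$ in terms of $z$.

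We take $X$ from Lemma \ref{lem:mod}, so that $|X(0)|\le C\delta\le1$. All functions with a hat are evaluated at $\xi=x-X(t)$. The constant $D_0$ is decreased as needed.

\subsection{Comparison of the viscosities}

For $\xi\ge0$, the bound $|v-\hv|\le CD$ gives $|q-\hq|\le CD$. Everywhere, $\partial_x(q-\hq)=w-(u-\hu)=O(D)$. Hence, by \eqref{alarge} and \eqref{profile2},
\begin{equation}\label{relD}
|q-\hq|\le CD\hq,\qquad|v-\hv|\le CD(\hv-1).
\end{equation}
The ratio $\vartheta:=\phi/\hp$ satisfies $\partial_x\vartheta=\vartheta\,(m(q)\partial_xq-m(\hq)\hq')$. Therefore
\begin{equation}\label{theta}
|\vartheta-1|\le CD,\qquad|\partial_x\vartheta|\le CD/\hq .
\end{equation}

\subsection{Estimates far from the front}

\emph{The velocity.} By \eqref{profile}, $\cL\hu=(s\vartheta-X')\hu'+s\hu\,\partial_x\vartheta$. Since $|\hu'|=s\hu/\hp\le C\hu/\hq$, this gives
\[
|\cL\hu|\le CD\,\hu/\hq .
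\]
Let $B:=F(\hu)$ with $F(r)=\sqrt{r(J-r)}$. This function is positive and tends to zero as $\xi\to\pm\infty$. We have $F''=-J^2/(4F^3)$ and $|F'|\le J/(2F)$. Using $(J-\hu)\hp\asymp\hq$, we find for small $D_0$
\begin{equation}\label{LB}
\cL B=-\phi F''(\hu)(\hu')^2+F'(\hu)\cL\hu
\ge\frac{\vartheta s^2J^2\,\hu}{4(J-\hu)\hp B}-\frac{CD\hu}{\hq B}\ge\frac{c\,\hu}{\hq B}.
\end{equation}
Now $B\le J$, $\cL u=0$, and $|u-\hu|\le C\delta$ at $t=0$. The comparison principle yields
\begin{equation}\label{ufar}
|u-\hu|\le C\delta+CDB(\xi)\qquad\text{on }[0,T]\times\R .
\end{equation}

\medskip
\emph{The specific volume.} On the congested side, \eqref{relD} already provides decay. On the free side, consider the region $\xi\ge K$, where $\phi\le C$ and $x\ge K-1+st/2$. Fix $K$ so large that $x\geq1$ and $x^2\ge4\phi t$ there. Put $p=P+W^\flat-\hq$, with $W^\flat$ from Lemma \ref{lem:reg}, so that $|p-(q-\hq)|\le\delta$. With $\mathcal H:=\partial_t-\phi\,\partial_x^2$, \eqref{eqs} and \eqref{profile} give
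\[
|\mathcal Hp|=\big|\phi\,\partial_x^2W^\flat+(X'-s\vartheta)\hu\big|\le\frac{C\delta}x+CDe^{-c\xi}.
\]
For a small constant $\lambda\in(0,c)$,
\[
\mathcal H\Big(\frac tx\Big)=\frac1x-\frac{2\phi t}{x^3}\ge\frac1{2x},\qquad\mathcal He^{-\lambda\xi}=(\lambda X'-\phi\lambda^2)e^{-\lambda\xi}\ge\frac{\lambda s}4e^{-\lambda\xi}.
\]
Moreover $|p|\le C\delta$ at $t=0$ and at $x=+\infty$, while $|p|\le CD$ at $\xi=K$. The maximum principle gives $|p|\le C\delta(1+t/x)+CDe^{-\lambda\xi}$. Since $t/x\le2/s$, we conclude that
\begin{equation}\label{vfar}
|v-\hv|\le C\delta+CDe^{-\lambda\xi}\qquad(\xi\ge K).
\end{equation}

As $z=(u-\hu)+s(v-\hv)$, the estimates \eqref{relD}, \eqref{ufar} and \eqref{vfar} combine into
\begin{equation}\label{zfar}
|z(0,\cdot)|\le C_1\delta,\qquad|z|\le C_1\delta+D\varrho(|\xi|).
\end{equation}
Here $\varrho$ is nonincreasing, tends to zero at infinity, and depends only on $\gamma,s,v_+$.

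\subsection{Estimates near the front}

Fix $R\ge1$ and put $\kappa=C_1\delta+D\varrho(R)$. We claim that, if $D_0$ is small in terms of $R$,
\begin{equation}\label{znear}
|z|\le\kappa+C_R\delta\qquad\text{on }[0,T]\times\R .
\end{equation}
The equation for $z$ is $\cL z=s\,\partial_xw$, and we remove the derivative of $w$ by a local correction. Let $\Sigma=\{t_0\le t\le\min(t_0+1,T),\ |\xi|\le R\}$. Normalise $W$ by $W(X(t_0))=0$, so that $|P-q|\le C_R\delta$ on $\Sigma$. Set
\[
\tilde z:=u+s(\nu(P)-v_+),\qquad\theta:=a(q)/a(P).
\]
By \eqref{eqs}, $\partial_t\nu(P)=\theta\,\partial_xu$ and $\phi\,\partial_x\nu(P)=\theta u$. Consequently
\[
\cL\tilde z=-su\,\partial_x\theta=-su\,\theta\big(m(q)w+(m(P)-m(q))u\big),
\]
and $|\tilde z-z|+|\cL\tilde z|\le C_R\delta$ on $\Sigma$.

Let $N(t)=\sup_{|\xi|\le R}(|z|-\kappa)^+/B$. On $\Sigma$ we have $B\ge c_R$ and, by \eqref{LB}, $\cL B\ge c_RB$. On the lateral boundary $|z|\le\kappa$. Comparison therefore gives
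\[
|\tilde z|\le\kappa+\big(N(t_0)e^{-c_R(t-t_0)}+C_R\delta\big)B\qquad\text{on }\Sigma .
\]
Thus $N(t)\le e^{-c_R(t-t_0)}N(t_0)+C_R\delta$ for $0\le t-t_0\le1$. Since $N(0)=0$, iteration yields $N\le C_R\delta$ on $[0,T]$. With \eqref{zfar}, this proves \eqref{znear}.

\subsection{Concluding the proof of Theorem \ref{thm:stab}}

At a fixed time, $e:=q-\hq$ solves
\[
\partial_xe+\sigma e=w-z,\qquad\sigma:=s\int_0^1\frac{d\tau}{a(\hq+\tau e)}\asymp\frac1{\hp},
\]
and $e$ vanishes at a point with $|\xi|\le1$. To the right of that point, $\sigma\ge c$. To its left, $\int\sigma\le C$, because $\hp\asymp(1+\xi^-)^{1+1/\gamma}$. Integrating in both directions gives $|e|\le C(\delta+\|z\|_\infty)\hq$, hence $|v-\hv|\le C(\delta+\|z\|_\infty)$. The same bound follows for $u-\hu=z-s(v-\hv)$. By \eqref{znear},
\[
D\le C_R\delta+C\varrho(R)D .
\]
Choose first $R$ with $C\varrho(R)\le1/2$, and then $D_0$. This proves Proposition \ref{prop:apriori}.

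Let $\delta_*=D_0/(2C_0)$. The quantity $D$ is continuous in $T$ and is at most $2\delta$ for $T=0$. So $D\le C_0\delta$ for all $T<T^*$. Then $v$ is bounded on $[0,T^*)$, whence $T^*=\infty$. The theorem follows from Lemma \ref{lem:mod} and \eqref{relD}.

\section{Asymptotic stability of \texorpdfstring{$(u_\epsilon,v_\epsilon)$}{the wave}}\label{sec:asym}

\subsection{Localised modifications are forgotten}

\begin{proposition}\label{prop:forget}
Let $(\bar u,\bar v)$ be a spatial translate of a solution satisfying \eqref{delta}, with $0\le\delta\le\delta_*$. Let $(u,v)$ be a solution with admissible data such that \eqref{twodata} holds, $\Omega$ is bounded and $\sqrt x\,\Omega\in L^2(\R_+)$. Then $(u,v)$ is vacuum-free for large times, and
\[
\lim_{t\to\infty}\|v(t)-\bar v(t)\|_\infty=0,\qquad\limsup_{t\to\infty}\|u(t)-\bar u(t)\|_\infty\le C_*\delta ,
\]
where $C_*$ depends only on $\gamma,s,v_+$.
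\end{proposition}

\begin{proof}
Constants other than $C_*$ may depend on the two solutions. Let $\bar X$ be the front of $(\bar u,\bar v)$ and $\xi=x-\bar X(t)$. Then $\bar X'\ge s/2$, $\bar q\asymp1+\xi^-$ and $\bar\mu=0$. The function $\Omega$ is Lipschitz and belongs to $L^2(\R_+)$, so it tends to zero at $+\infty$. Hence there is $T_1\geq1$ such that $|\Omega|\le\bar q/4$ for $t\ge T_1$. Lemma \ref{lem:energy} applies for these times.

\medskip
\textbf{Step 1: the source is integrable in time.} Let $\cD:=(\nu(q)-\bar v)(\bar q-q)\ge0$. We claim that
\begin{equation}\label{pointwise}
(\nu(q)-\bar v)(\Omega+\bar q-q)\ge\tfrac12\cD-G,\qquad G:=C\Omega^2(1+\xi^-)^{-1-1/\gamma}.
\end{equation}
This is clear if $|q-\bar q|\ge2|\Omega|$. Otherwise $q\ge\bar q/2$ and $|\nu(q)-\bar v|\le2|\Omega|/a(\bar q/2)$, which again gives \eqref{pointwise}. Fix $r>\max(1,\gamma)$. Fubini's theorem and a direct integration yield
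\[
\int_{T_1}^\infty\|G(t)\|_{L^1(\R_+)}dt\le C\int_0^\infty(1+x)\Omega^2\,dx,\qquad\|G(t)\|_{L^r(\R_-)}\le Ct^{-1-1/\gamma+1/r}.
\]
Both norms are thus integrable on $(T_1,\infty)$.

Given $\kappa>0$, define $j$ by $j(0)=j'(0)=0$ and $j''(V)=\min\{1,(|V|-\kappa)^+\}^{2r-2}$. Then $j''\le1$ and $(j'')^{r/(r-1)}\le Cj$. By \eqref{Eprime} and H\"older's inequality,
\[
E'+\frac12\int_\R j''(V)\cD\,dx\le\|G\|_{L^1(\R_+)}+C\|G\|_{L^r(\R_-)}E^{1-1/r}.
\]
Gronwall's lemma gives
\begin{equation}\label{dissip}
\sup_{t\ge T_1}E(t)+\int_{T_1}^\infty\!\!\int_\R j''(V)\cD\,dxdt<\infty .
\end{equation}

\medskip
\textbf{Step 2: $V$ tends to zero uniformly.} By \eqref{dissip}, the set $S_t=\{|V(t)|>2\kappa\}$ has measure at most some $\Lambda$ independent of $t$. Suppose that $\|V(t)\|_\infty\ge3\kappa$. The function $g=(V-2\kappa)^+-(V+2\kappa)^-$ has compact support and $\|g\|_\infty\ge\kappa$, so its negative variation is at least $\kappa$. It is a nondecreasing Lipschitz function of $V$, and $\mu\ge0$. Hence the singular part of $\partial_xg$ is nonnegative, and
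\[
\int_{S_t}(\bar v-\nu(q))^+dx\ge\kappa .
\]
Since $\bar v$ is bounded, $\cD\ge c\,[(\bar v-\nu(q))^+]^2$. The Cauchy-Schwarz inequality then gives
\[
\int_\R j''(V)\cD\,dx\ge c\,j''(2\kappa)\kappa^2/\Lambda .
\]
By \eqref{dissip}, such times form a set of finite measure. As $\|V(t)\|_\infty$ is Lipschitz on $[0,\infty)$, its upper limit is at most $3\kappa$. Thus $\|V(t)\|_\infty\to0$.

\medskip
\textbf{Step 3: convergence of $v$.} Let $h>0$ be small, and let $t$ be so large that $\|V(t)\|_\infty\le h^2$. On any interval $I$ of length $h$ we have $\int_I\nu(q)\le\int_I\bar v+2h^2$. So $I$ contains a point where $q\ge c$, with $c$ independent of $h$. By the Lipschitz bound, $q\ge c/2$ on $\R$ if $h$ is small enough. The solution is therefore vacuum-free for large times, and $v=\nu(q)$ is bounded and uniformly Lipschitz in $x$, as is $\bar v$. The mean of $v-\bar v$ over $I$ is at most $2h$ in absolute value, so $\|v-\bar v\|_\infty\le Ch$. Hence $\|v-\bar v\|_\infty\to0$.

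\medskip
\textbf{Step 4: convergence of $u$.} Fix $R>0$. On each region where $\xi$ is bounded below, $q$ and $\bar q$ stay in a compact subset of $(0,\infty)$ for large times, and $q-\bar q-\Omega\to0$ uniformly. This function has $x$-derivative $\bar u-u$, and its second derivative is bounded by Proposition \ref{prop:exist}. By interpolation, $u-\bar u\to0$ uniformly on $\{\xi\ge-R\}$.

By Theorem \ref{thm:stab}, on $\{\xi\le-R\}$ we have $|\bar u-J|\le\kappa_R:=C_*\delta/3+J-\hu(-R)$, for a suitable $C_*$. Hence $|u-J|<2\kappa_R$ at $\xi=-R$ for all $t$ larger than some $T_2$. For $t\ge T_2$, let $f=(|u-J|-2\kappa_R)^+\mathbf 1_{\xi<-R}$, which has compact support in $x$. From $\cL u=0$ and $\phi\ge c$ we obtain
\[
\frac d{dt}\|f\|_{L^2}^2\le-c\|\partial_xf\|_{L^2}^2 .
\]
So $\|f\|_\infty^4\le\|f\|_{L^2}^2\|\partial_xf\|_{L^2}^2$ is integrable on $(T_2,\infty)$. It is also nonincreasing, by comparison, and therefore tends to zero. Thus $\limsup\|u-\bar u\|_\infty\le3\kappa_R$. We conclude by letting $R\to\infty$.
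\end{proof}

\subsection{Reduction to small data}

Since $\pi(v_0)$ has a finite limit at $+\infty$ and $w=u_0+\pi(v_0)'$, condition (i) of Theorem \ref{thm:main} is equivalent to
\begin{equation}\label{Zw}
\omega[w](x)\to0\qquad\text{as }x\to+\infty .
\end{equation}

\begin{lemma}\label{lem:modify}
Let $(u_0,v_0)$ be admissible and satisfy \eqref{Zw}, and let $\kappa>0$. There is an admissible datum $(\bar u_0,\bar v_0)$ such that \eqref{twodata} holds with $V_0$ and $\Omega$ compactly supported, and such that the quantity $\delta$ in \eqref{delta} is at most $7\kappa$ for some translate of $(\bar u_0,\bar v_0)$.
\end{lemma}

\begin{proof}
Write $\zeta_R=\zeta(\cdot/R)$. If $g\in C^1(\R)$ and $g'\to0$ at $\pm\infty$, then $g=o(|x|)$, so
\begin{equation}\label{cut}
\|((1-\zeta_R)g)'\|_\infty\to0\qquad\text{as }R\to\infty .
\end{equation}
Set $\Omega=\zeta_RW$ and $\bar w=w-\Omega'$, with $R$ so large that $\|\bar w\|_\infty\le\kappa$. By \eqref{Zw}, there is $Y>0$ such that $\omega[\bar w]\le\kappa$ on $[Y,\infty)$. Then $\omega[\bar w(Y+\cdot)]\le\kappa$ on $(0,\infty)$. In the rest of the proof the profile is evaluated at $x-Y$.

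The function $g=\pi(v_0)-\hq$ has derivative $w-u_0+\hu$, which tends to zero at $\pm\infty$. Put $q_1=\hq+(1-\zeta_N)g$ and $v_1=\nu(q_1)$. Then $v_1$ lies between $\hv$ and $v_0$. It equals $\hv$ for $|x|\le N$ and $v_0$ for $|x|\ge2N$. For large $N$, using \eqref{cut},
\[
\|v_1-\hv\|_\infty\le\kappa,\qquad\|q_1'+\hu\|_\infty\le\kappa .
\]
It remains to restore the mass, which we spread thinly far to the right:
\[
\bar v_0:=v_1+\frac1L\,\chi\Big(\frac xL-2\Big)\int_\R(v_0-v_1),\qquad\bar u_0:=\bar w-\pi(\bar v_0)' .
\]
The correction tends to zero in $C^1$ as $L\to\infty$. It is supported in $[L,3L]$, where $v_1$ is close to $v_+$ and $v_1'$ is bounded. For large $L$ we thus have $\bar v_0>1$, $\|\bar v_0-\hv\|_\infty\le2\kappa$ and $\|\bar u_0-\hu\|_\infty\le3\kappa$. The two data agree outside a compact set, and $\int(v_0-\bar v_0)=0$.
\end{proof}

\subsection{Necessity of the oscillation condition}

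\begin{lemma}\label{lem:nec}
There are $d_1,C>0$, depending only on $\gamma,s,v_+$, with the following property. If a solution with admissible data is vacuum-free for large times and $L:=\limsup_{t\to\infty}d(t)<d_1$, then $\limsup_{x\to+\infty}\omega[w](x)\le CL$.
\end{lemma}

\begin{proof}
Take $d_1\le d_0$ small and $L<L'<d_1$. By Lemma \ref{lem:mod}, there is $T_1$ such that $d(t,X(t))\le CL'$ and $X(t)\le2st$ for $t\ge T_1$. Let $x$ be large, $t_x=x/(8s)$ and $0<h\le\sqrt x$. On $[0,t_x]\times[x-h,x+h]$ there is no vacuum, and
\[
|v-v_+|+|q-\pi(v_+)|\le CL' .
\]
For $t\le T_1$ this follows from Proposition \ref{prop:exist}. For $t\ge T_1$ it holds because the interval lies at distance at least $x/2$ ahead of the front. Testing $\partial_tv=\partial_x^2(W-q)$ against $(h-|x'-x|)^+$ gives
\[
t_x\,\Delta_hW(x)=\int_\R(h-|x'-x|)^+\big(v(t_x,x')-v_0(x')\big)dx'+\int_0^{t_x}\Delta_hq(t,x)\,dt .
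\]
The right-hand side is at most $CL'(h^2+t_x)\le CL't_x$ in absolute value. Hence $\omega[w](x)\le CL'$.
\end{proof}

\begin{remark}\label{rem:unstable}
Take $v_0=\hv$ and $u_0=\hu+W'$, with $W(x)=\sum_{n\ge N}\chi(2^{-n}(x-4^n))$. As $N\to\infty$, the perturbation tends to zero in $W^{k,r}(\R)$ for all $k\ge0$ and $r>1$. However, $\limsup\omega[w]$ is a positive number independent of $N$. The solution is vacuum-free by Theorem \ref{thm:wp}, and Lemma \ref{lem:nec} bounds $\limsup d(t)$ from below, independently of $N$. The wave is thus orbitally unstable under perturbations in these spaces.
\end{remark}

\subsection{Concluding the proofs of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:nec} with $L=0$ shows that (ii) implies (i). Conversely, assume (i). By Lemma \ref{lem:modify}, Proposition \ref{prop:forget} and Theorem \ref{thm:stab}, the solution is vacuum-free for large times and $\limsup d(t)\le C\kappa$ for every small $\kappa$. Here $C$ depends only on $\gamma,s,v_+$. So $d(t)\to0$, and Lemma \ref{lem:mod} gives \eqref{conv} with $X'\to s$.

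To prove \eqref{rel}, evaluate the profile at $\xi=x-X(t)$. Then $q-\hq\to0$ uniformly for $\xi\ge0$. For $\xi<0$, integrating $\partial_x(q-\hq)=w-(u-\hu)$ gives
\[
|q-\hq|\le o(1)(1+|\xi|)+\int_x^{X(t)}|w| .
\]
Since $w$ vanishes at $\pm\infty$ and $X(t)\to\infty$, the mean of $|w|$ over $[x,X(t)]$ tends to zero uniformly in $x$. Hence $q/\hq\to1$ uniformly, and \eqref{rel} follows from \eqref{alarge}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shift}]
Let $x_0=-M_0/(v_+-1)$. Since $\int(\hv-\hv(\cdot-x_0))=x_0(v_+-1)$, the function $v_0-\hv(\cdot-x_0)$ has a primitive vanishing at $\pm\infty$. Apply Proposition \ref{prop:forget} to the wave $(\hu,\hv)(x-st-x_0)$, with $\delta=0$ and $\Omega=W$. The limit \eqref{rel} follows as above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DM}]
The datum is admissible and Corollary \ref{cor:shift} applies with $M_0=0$. If $\gamma\le2$, then $w\in H^1\subset C^{0,1/2}$ satisfies condition (a).

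Suppose that vacuum never occurs. Then $q\asymp\hq$ on $[0,\infty)\times\R$, by \eqref{rel} and Proposition \ref{prop:exist}. Lemma \ref{lem:energy} and Young's inequality give, for $0\le j''\le1$,
\[
E'+c\int_\R j''(V)\hp\,|\partial_xV|^2dx\le C\int_\R\frac{W^2}{\hp}\,dx .
\]
The time integral of the right-hand side is at most $C\int(1+x^+)W^2$. Letting $j''$ increase to $1$ on $\R\setminus\{0\}$ proves \eqref{energy}, since $\partial_xV=0$ almost everywhere on $\{V=0\}$. Next,
\[
\frac{\partial_x\eta}{1+\eta}=\frac{u-w}{(v-1)\phi(v)}-\frac{\hu}{(\hv-1)\hp}.
\]
As $t\to\infty$, locally uniformly in $x$, we have $\eta\to0$ and $u,\hu\to J$, while both denominators on the right are equivalent to $\gamma\hq\sim\gamma Jst$. Thus $t\,\partial_x\eta\to-w/(\gamma Js)$ locally uniformly. If $w\not\equiv0$, then $\int\hp|\partial_x\eta|^2dx\ge ct^{1/\gamma-1}$ for large $t$, which gives \eqref{growth}.
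\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:exist}}\label{app:exist}

Fix $T>0$. Constants may depend on $T$ and on the data, but not on $n$.

\medskip
\emph{Approximate problem.} Let $a_n$ be smooth, positive and nondecreasing on $\R$, equal to $a$ on $[1/n,\infty)$ and constant on $\R_-$. Put $\nu_n(q)=1+\int_q^\infty1/a_n$, which equals $\nu$ on $[1/n,\infty)$. Choose smooth functions $u_0^n\to u_0$ and $w^n\to w$, uniformly on $\R$, such that $|u_0^n|\le M$, $u_0^n=J$ for $x\le1-n$, and $u_0^n=0$ for $x\ge n-1$. Let $W^n$ and $P_0^n$ be the primitives of $w^n$ and $-u_0^n$ which agree at $x=0$ with $W$ and $\pi(v_0)-W$. On $(-n,n)$, consider
\[
\partial_tP^n=a_n(P^n+W^n)\,\partial_x^2P^n,\qquad\partial_xP^n(t,-n)=-J,\quad\partial_xP^n(t,n)=0,\qquad P^n(0)=P_0^n .
\]
The data are smooth and compatible, and the equation is uniformly parabolic for bounded $P^n$. Such a problem has a smooth solution, which can be continued as long as it stays bounded \cite[Chapter V, \S7]{LSU}.

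Set $q^n=P^n+W^n$, $u^n=-\partial_xP^n$, $v^n=\nu_n(q^n)$ and $b=a_n(q^n)$. Then
\[
\partial_tv^n=\partial_xu^n,\qquad\partial_tu^n=\partial_x(b\,\partial_xu^n).
\]
The maximum principle gives $|u^n|\le M$, hence $|\partial_xq^n|\le C$. For every interval $I$,
\begin{equation}\label{mass}
\Big|\int_I\big(v^n(t_2)-v^n(t_1)\big)dx\Big|\le2M|t_2-t_1| .
\end{equation}

\medskip
\emph{Local bounds.} Choose a bounded interval $I$ on which $|v_0-v_+|\le(v_+-1)/8$, so long that $2MT\le|I|(v_+-1)/8$. For large $n$ and $t\le T$, \eqref{mass} provides a point of $I$ where $|v^n-v_+|\le(v_+-1)/2$. Thus $|q^n|\le C(1+|x|)$, and the solution exists on $[0,T]$.

In particular $b$ is locally bounded. Apply \eqref{mass} to an interval of length $h=|t_2-t_1|^{1/2}$. It contains a point where $|v^n(t_2)-v^n(t_1)|\le2Mh$, and hence $|q^n(t_2)-q^n(t_1)|\le Ch$. With the Lipschitz bound, this shows that $q^n$ is locally bounded in $C^{1/2}$ with respect to time. The constant depends only on $M$, $\|w\|_\infty$ and a local upper bound for $q^n$.

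\medskip
\emph{Behaviour at infinity.} Given $\kappa>0$, choose $R>0$ such that $|u_0^n-J|\le\kappa$ for $x\le-R$ and large $n$. Let $g$ solve $\partial_tg=\partial_x(b\,\partial_xg)$ with $g(t,-n)=0$ and $g(t,n)=1$. Take $g(0)$ smooth and nondecreasing, equal to $0$ for $x\le-R-1$ and to $1$ for $x\ge-R$. By the maximum principle, $0\le g\le1$ and $|u^n-J|\le\kappa+2Mg$. Moreover $\partial_xg\ge0$ on the parabolic boundary, hence everywhere. Therefore
\[
\frac d{dt}\int_{-n}^ng\,\zeta(x^+)\,dx=-(b\,\partial_xg)(t,-n)-\int_1^2b\,\zeta'\,\partial_xg\,dx\le C .
\]
By monotonicity, $|x|g(t,x)\le\int_x^0g\le R+3+CT$ for $x<0$. So $|u^n-J|\le\kappa+C_\kappa/|x|$ for $x<0$ and $t\le T$. Symmetrically, $|u^n|\le\kappa+C_\kappa/x$ for $x>0$.

\medskip
\emph{Passage to the limit.} Along a diagonal subsequence, $q^n\to q$ locally uniformly on $[0,\infty)\times\R$ and $u^n\rightharpoonup u$ weakly-$*$. Then $u+\partial_xq=w$, $|u|\le M$, and $u$ has the required limits at $\pm\infty$. For each $t$, the positive functions $v^n(t)$ converge as measures to $v(t)=v_0+\partial_x\int_0^tu$. They converge locally uniformly to $\nu(q)$ on $\{q>0\}$, and pointwise to $+\infty$ on $\{q\le0\}$. By Fatou's lemma, the latter set is Lebesgue-null. Hence $q\ge0$, and $v(t)$ has the form required in Definition \ref{def}.

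As $x\to-\infty$ we have $\partial_xq\to-J$, so $q/|x|\to J$. As $x\to+\infty$, the oscillation of $q(t)$ on $[x-1,x+1]$ tends to zero, and the integral of $\chi(\cdot-x)$ against $v(t)$ tends to $v_+$. This interval therefore contains a point where $q\ge\pi(v_++1)$, and so it contains no vacuum. It follows that $q\to\pi(v_+)$. These limits are uniform for $t\le T$.

On compact subsets of $\{q>0\}$, the coefficient $b$ is uniformly positive and H\"older continuous, and $\partial_xb$ is bounded. The interior Schauder estimates for $P^n$ minus a constant \cite[Chapter IV]{LSU} give the assertions of item 3 for $t>0$. Continuity of $u$ at $(0,x_0)$ follows by comparing $u^n$ near that point with $u_0(x_0)\pm\big(\kappa+C_\kappa((x-x_0)^2+Ct)\big)$. \qed

\section{Proofs of Lemmas \ref{lem:mod} and \ref{lem:reg}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:mod}]
Define
\[
F(t,X)=\int\chi(\xi)\big(v(t,X+\xi)-\hv(\xi)\big)d\xi,\qquad G(r)=\int\chi(\xi)\big(\hv(r+\xi)-\hv(\xi)\big)d\xi .
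\]
Then $G(0)=0$ and $G'>0$. The function $F$ is $C^1$, with
\[
\partial_XF=-\int\chi'(\xi)v(t,X+\xi)\,d\xi,\qquad\partial_tF=-\int\chi'(\xi)u(t,X+\xi)\,d\xi .
\]
If $e:=d(t,Y)\le2d_0$, then, uniformly in $X$,
\[
F=G(X-Y)+O(e),\qquad\partial_XF=G'(X-Y)+O(e),\qquad\partial_tF=-sG'(X-Y)+O(e).
\]
For small $d_0$, $F(t,\cdot)$ has a zero, and all its zeros lie in $|X-Y|\le Ce$, where $\partial_XF\ge c$. The zero $X(t)$ is thus unique. By the implicit function theorem it is $C^1$, with $X'=s+O(e)$. The profile is Lipschitz, so $d(t,X(t))\le Ce$. We now take the infimum over $Y$. Finally, $F(t,X(t))=0$ forces $v(t)-\hv(\cdot-X(t))$ to vanish within distance one of $X(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
For $x\ge1$, set $h=h(x)=\sqrt x/2$ and
\[
W^\flat(x)=\int K(x,x')W(x')\,dx',\qquad K(x,x')=\frac1{h}\chi\Big(\frac{x'-x}{h}\Big).
\]
Since $\chi$ is even, this operation fixes affine functions, and $|W-W^\flat|\le\omega[w]\le\delta$.

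Fix $x$, and let $\ell$ be the affine function which agrees with $W$ at the ends of $I=[x-h,x+h]$. Let $|W-\ell|$ attain its maximum over $I$ at $x_1$, and let $r\le h$ be the distance from $x_1$ to the nearest end of $I$. Then $r\le\sqrt{x_1}$, because $x_1\ge x/2$, and
\[
\delta\ge|\Delta_r(W-\ell)(x_1)|\ge2\max_I|W-\ell|-\max_I|W-\ell| .
\]
So $|W-\ell|\le\delta$ on $I$. As $|h'|\le C$ and $|h''|\le C/h$, we have $|\partial_x^2K|\le Ch^{-3}$. Hence
\[
|\partial_x^2W^\flat(x)|=\Big|\int_I\partial_x^2K(x,x')(W-\ell)(x')\,dx'\Big|\le\frac{C\delta}{x}.\qedhere
\]
\end{proof}

\end{document}
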